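\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\g}{\mathfrak g}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{Anomalies in the AdS/$\sC$-$\sP$-$\sT$ Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the complete 't Hooft anomaly, perturbative and global, of the symmetry generated by $\sC$, $\sP$, $\sT$ and the $SU(4)$ R-symmetry of ${\cal N}=4$ SYM. The result holds at $\theta=0$ for every simple, simply connected gauge group, on all backgrounds, including non-spin and unorientable ones. The possible anomalies form the group $\Z\oplus\Z_2^6$. Charge conjugation has a mixed anomaly with the R-symmetry exactly when it is an odd permutation of the Dynkin diagram, that is for $\mathfrak{su}(N)$ with $N=0,3 \bmod 4$ and for $\mathfrak{so}(2N)$. We promote the AdS/$\sC$-$\sP$-$\sT$ correspondence of Gomis to an isomorphism of symmetry groups that includes the action on fermions. We then compute the anomaly in Type IIB string theory on $AdS_5\times S^5$ and $AdS_5\times\RP^5$ using D3-brane domain walls. Bulk and boundary agree exactly in $N$ for all classical gauge algebras, and the anomaly is invariant under $S$-duality.
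\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

One of the earliest quantitative tests of the AdS/CFT correspondence \cite{Maldacena,GKP,Witten98} was an anomaly. The cubic anomaly of the $SU(4)$ R-symmetry of ${\cal N}=4$ super-Yang-Mills (SYM) is reproduced by a Chern--Simons term in $AdS_5$ \cite{Witten98}, and its coefficient $N^2-1$ can be matched exactly \cite{BilalChu,BBMW}. The discrete symmetries entered the dictionary much later. Gomis \cite{Gomis} identified charge conjugation, parity and time-reversal of the $\mathfrak{su}(N)$ theory with
\beq
\sC\leftrightarrow\Omega(-1)^{F_L}R_{456789}\,,\qquad
\sP\leftrightarrow(-1)^{F_L}R_{3456}\,,\qquad
\sT\leftrightarrow\Omega R_{0789}\,,
\label{dict}
\eeq
where $\Omega$ is worldsheet parity, $(-1)^{F_L}$ is left-moving fermion parity and $R_M$ reflects $x^M$. The evidence is the action on local, line and surface operators and, for $\sC$, on Killing spinors. These transformations also appear in recent work on $\RP^4$ \cite{CKSW} and on flux tubes \cite{GSZ}.

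Dual theories must have the same anomalies as well as the same symmetries. It was noted in \cite{Gomis} that neither $\sC$ on spin manifolds nor a reflection on pin manifolds can be anomalous. However, $\sP$ and $\sT$ do not commute with $SU(4)$, and all of these symmetries belong to one group. In this paper we ask what the anomaly of that group is, and whether string theory reproduces it.

We summarize the answer here. A background consists of an $O(6)$ bundle $V$ on a manifold $X$, a spin structure on $TX\oplus V$, and a $\Z_2$ gauge field $a$ for $\sC$. The manifold need not be orientable. An anomaly is a phase $e^{2\pi i{\cal A}}$ assigned to closed five-dimensional backgrounds, and we show that the possible anomalies form the group $\Z\oplus\Z_2^6$. For gauge algebra $\g$ we find
\beq
{\cal A}_\g=\dim\g\cdot\alpha+\frac{\epsilon_\g}{2}\int_X a\,w_4(V)\quad \bmod 1\,.
\label{main}
\eeq
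Here $\alpha$ is the $\eta$-invariant of one $\sC$-even free vector multiplet, which generates the factor $\Z$, and $(-1)^{\epsilon_\g}$ is the sign of $\sC$ as a permutation of the Dynkin diagram:
\beq
\epsilon_\g=\begin{cases}
1 & \g=\mathfrak{su}(N)\,,\quad N=0,3 \bmod 4\,,\\
1 & \g=\mathfrak{so}(2N)\,,\\
0 & \text{otherwise}\,.
\end{cases}
\label{eps}
\eeq

In the bulk, we lift \eqref{dict} to an isomorphism onto the whole group of isometries and dualities that preserve the vacuum. This assigns a Type IIB background to every field theory background. The topological action of the bulk in that background equals \eqref{main} for $\mathfrak{su}(N)$, $\mathfrak{so}(N)$ and $\mathfrak{sp}(N)$, at every $N$. The period four in \eqref{eps} comes from the antipodal map $R_{456789}$, which contributes once for each pair of D3-branes. For the orientifolds, the O3-plane charge $\mp\frac14$ decides whether the second term of \eqref{main} is present.

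Several earlier results are close to ours. Anomalies of outer automorphisms were obtained by counting instanton zero modes in \cite{HLMM}, and the value of \eqref{main} on $S^1\times S^4$ is a count of that kind. Anomalies on oriented non-spin manifolds were studied in \cite{WWW,BI}, and anomalies of $\mathsf{CP}$ in \cite{YonekuraCP}. Inflow onto $N$ D3-branes is known at the level of anomaly polynomials \cite{BBMW,HM}, while global anomalies with duality bundles have been analyzed for a single D3-brane \cite{TY,HTY,YonekuraIIB}. Our bulk argument is a global version of the matching of the perturbative anomaly by the Wess--Zumino term of a separated brane \cite{TZ,Intriligator}. To our knowledge, the complete anomaly \eqref{main} and the holographic matching of its global part are new.

The field theory results follow from the standard description of fermion anomalies by $\eta$-invariants. The bulk results use the low energy action of a single D3-brane and the known O3-plane charges, and assume that Type IIB string theory is consistent in the presence of separated branes. They use no non-Abelian worldvolume physics.

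The paper is organized as follows. In Section~\ref{sec:SYM} we classify the anomalies and derive \eqref{main}. In Section~\ref{sec:bulk} we construct the isomorphism of symmetry groups, compute the anomaly in the bulk and study $S$-duality. Section~\ref{sec:defects} gives consequences for gauging $\sC$ and for monodromy defects. Section~\ref{sec:disc} describes the limits of our analysis.

\section{$\sC$-$\sP$-$\sT$ Anomalies in ${\cal N}=4$ SYM}
\label{sec:SYM}

We work in Euclidean signature, at $\theta=0$, with a simple and simply connected gauge group. The theory is the reduction of $10d$ SYM, and the gaugino is a Weyl spinor ${\bf 16}$ of $\Spin(10)$. The elements of $\Spin(10)$ that respect the splitting $\mathbb R^4\oplus\mathbb R^6$ are symmetries. We will need the analogous group in dimension $d=4,5,6$:
\beq
H^0=\{h\in\Spin(d+6)\ \text{covering an element of}\ O(d)\times O(6)\}\,.
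\eeq
The two orthogonal matrices have the same determinant, which we denote by $(-1)^{w(h)}$. We take the $\Gamma$-matrices Hermitian and always label the internal directions by $4,\ldots,9$. The center of $SU(4)$ is generated by $\Gamma_*=\Gamma_{456789}$, which obeys
\beq
\Gamma_*^2=-1\,,\qquad h\,\Gamma_*=(-1)^{w(h)}\,\Gamma_*h\,.
\label{gstar}
\eeq

Charge conjugation acts on all fields by an outer automorphism of $\g$ and commutes with the supercharges. When it exists, the symmetry group is\footnote{In \cite{Gomis} the antilinear $\sT$ acts on Hermitian matrices, whose generators it transposes. On real components it is therefore a geometric reflection followed by $\sC$. Its Euclidean lift is fixed up to $(-1)^F$, which belongs to $H$.}
\beq
H=H^0\times\Z_2^{\sC}\,,\qquad \sP=\Gamma_{3456}\,,\qquad \sT=\sC\,\Gamma_{0456}\,.
\eeq
It is generated by rotations, $SU(4)$, $\sC$, $\sP$ and $\sT$.

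An $H^0$-background on a Riemannian manifold $X$ is a real rank six bundle $V$ with orthogonal connection, together with an orientation and a spin structure on $TX\oplus V$. An $H$-background has in addition a real line bundle $L$, with $a=w_1(L)$. The spin structure implies
\beq
w_1(V)=w_1(X)\,,\qquad w_2(V)=w_2(X)+w_1(X)^2\,.
\eeq
These are the first two Wu classes of $X$. Hence, on a closed manifold,
\beq
\int_X \Sq^1x=\int_X w_1(V)\,x\,,\qquad \int_X \Sq^2y=\int_X w_2(V)\,y
\label{wu}
\eeq
for all mod 2 classes $x$ and $y$ of the appropriate degrees.

\subsection{The possible anomalies}
\label{sec:class}

For any auxiliary space $Y$, the bordism groups of $H^0$-backgrounds are
\beq
\Omega^{H^0}_d(Y)\simeq\Omega^{O}_d(B\Spin\times Y)\qquad\text{for } d\leq5\,,
\label{shear}
\eeq
where $\Omega^O$ is unoriented bordism. This is a standard change of variables, in which we trade $V$ for the stable spin bundle $TX\oplus V$. The latter determines $V$ as a stable bundle. The fiber $O/O(6)$ of $BO(6)\to BO$ is 5-connected. On a manifold of dimension at most six, every stable bundle therefore has a rank six representative, and a representative given on the boundary extends to the interior. Applying this to closed manifolds and to bordisms shows that the map \eqref{shear} is onto and one-to-one.

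Unoriented bordism is $\Omega^O_*(Z)\simeq H_*(Z;\Z_2)\otimes\Omega^O_*$, and a map that is onto in mod 2 homology is onto in $\Omega_*^O$ \cite{CF}. For $d=0,\ldots,5$ the groups $\Omega^O_d$ have $\Z_2$-ranks $1,0,1,0,2,1$. In this range $B\Spin$ has one mod 2 homology class in degree zero and one in degree four. So $\Omega_d^{H^0}$ has ranks $1,0,1,0,3,1$. Since $B\Z_2$ has one class in each degree, we add these ranks and obtain
\beq
\Omega_5^H=\Omega_5^{H^0}(B\Z_2)=\Z_2^6\,.
\eeq
Table~\ref{tab} lists six invariants and six backgrounds. Each invariant equals one on the background below it and vanishes on the backgrounds to its left. They therefore form bases.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$w_2w_3$ & $a\,w_4(V)$ & $a\,w_1^4$ & $a\,w_2^2$ & $a^3w_1^2$ & $a^5$\\
\hline
$SU(3)/SO(3)$ & $S^1\times S^4$ & $S^1\times\RP^4$ & $S^1\times(\RP^2)^2$ & $\RP^3\times\RP^2$ & $\RP^5$\\
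\hline
\end{tabular}
\caption{Global anomalies of $H$, with $w_i=w_i(X)$. On $S^1\times S^4$, $V$ is a unit $SU(4)$ instanton. Elsewhere it is the stable normal bundle. The class $a$ vanishes in the first column and generates $H^1$ of the first factor in the others.}
\label{tab}
\end{table}

The group of anomalies is an extension of $\mathrm{Hom}(\Omega^H_6,\Z)$ by the dual of the torsion of $\Omega_5^H$ \cite{FH}. The only characteristic six-form is the Euler form $e(V)$, which can be integrated because $\det V\simeq\det TX$. We will see below that $\frac12\int e(V)$ is an integer on closed six-manifolds. It equals $\pm1$ on $S^6$ with $V=TS^6$, so it generates $\mathrm{Hom}(\Omega^H_6,\Z)$. The anomalies of $H$ thus form the group
\beq
\Z\oplus\Z_2^6\,.
\eeq
Without $\sC$ the group is $\Z\oplus\Z_2$, and both factors are detected on oriented manifolds. The anomaly of parity together with $SU(4)$ is therefore fixed by the anomaly of $SU(4)$ on oriented manifolds, spin or not.

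\subsection{The gaugino anomaly}
\label{sec:gaugino}

Let $X$ be a closed five-manifold with an $H^0$-background. The rank eleven bundle $TX\oplus V$ has a spinor bundle ${\cal S}$ of complex rank $32$. It carries a quaternionic structure that commutes with the matrices $i\Gamma_M$. For a real bundle $E$ with orthogonal connection, let
\beq
D_E=i\Gamma^\mu\nabla_\mu\quad\text{on}\quad{\cal S}\otimes E\,,
\eeq
where $\mu$ runs over the directions of $X$. This operator is self-adjoint, and its eigenspaces have even complex dimension. The anomaly of a gaugino valued in $E$ is \cite{WY}
\beq
\alpha(E)=\frac14\big(\eta(D_E)+\dim_{\mathbb C}\ker D_E\big)\quad\bmod 1\,.
\eeq
We write $\alpha$ when $E$ is the trivial line bundle. On oriented $X$ this is the usual anomaly of a Weyl fermion in the ${\bf 4}$ of $SU(4)$.

The goal of this section is to show that, for every $E$,
\beq
\alpha(E)=\rk E\cdot\alpha+\mu(E)\,,\qquad \mu(E)\equiv\frac12\int_Xw_1(E)\,w_4(V)\,.
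\label{index}
\eeq
All equations between anomalies hold mod 1. When $X$ is oriented and $V=TX\oplus\mathbb R$, this is the known formula for the twisted Kervaire semi-characteristic \cite{AS,Zhang}. We need it for arbitrary $V$ and for unorientable $X$.

Suppose first that all the data extend to a six-manifold $W$ with boundary $X$. The index density of the Dirac operator on the chiral spinors of $TW\oplus V$ is $\hat A(W)\,\mathrm{ch}(E)\,(\mathrm{ch}\,{\bf 4}-\mathrm{ch}\,\bar{\bf 4})$, whose six-form part is $\rk E\cdot e(V)$. The index is even, since the chiral spinors of $\Spin(12)$ are quaternionic. With a suitable convention for the overall sign, the Atiyah--Patodi--Singer theorem \cite{APS} gives
\beq
\alpha(E)=\frac{\rk E}{2}\int_We(V)\,.
\label{aps}
\eeq
In particular $\frac12\int e(V)$ is an integer on closed manifolds, and $\alpha$ generates the factor $\Z$ found above.

We also need the Chern--Simons invariant of the Euler class \cite{Chern,CheegerSimons}. Let $\nu$ be a rank six bundle with connection and with $\det\nu\simeq\det TX$. Its unit sphere bundle carries Chern's angular five-form $\psi$, which integrates to one on each fiber and obeys $d\psi=-e(\nu)$. Since $6>5$, the bundle $\nu$ has a unit section $n$ over $X$, and we define
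\beq
\CS(\nu)=-\int_Xn^*\psi\quad\bmod1\,.
\label{cs}
\eeq
We will use four standard properties.
\begin{enumerate}
\item[(i)] For generic unit sections $n$ and $n'$, the difference $\int n^*\psi-\int n'^*\psi$ is a signed count of the points where $n'=-n$. This is Stokes' theorem for the normalized linear interpolation between them. Thus \eqref{cs} does not depend on $n$.
\item[(ii)] A change of connection changes $\CS(\nu)$ by $\int_{X\times[0,1]}e(\nu)$.
\item[(iii)] Every term of $n^*\psi$ contains $\nabla n$. So $\CS(\nu)=0$ if $n$ is parallel.
\item[(iv)] Every term contains one $\epsilon$-tensor. So $\psi$ changes sign under a reflection of $\nu$ that preserves the connection.
\end{enumerate}
The derivation of \eqref{index} now has three steps.

\medskip\noindent
$\bullet$ A pair of gauginos
\medskip

For any real line bundle $L$,
\beq
\alpha+\alpha(L)=\CS(V\otimes L)\,.
\label{pair}
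\eeq
Since $L$ is flat and the rank of $V$ is even, $e(V\otimes L)=e(V)$ as forms. By \eqref{aps} and (ii), the two sides of \eqref{pair} vary in the same way with the connection on $V$. We may therefore pick a unit section $n$ of $V\otimes L$ and a connection for which it is parallel. The right side then vanishes by (iii).

The matrix $n^I\Gamma_I$ is a parallel isometry from ${\cal S}$ to ${\cal S}\otimes L$ that anticommutes with $\Gamma^\mu$. Hence $D_L$ is unitarily equivalent to minus the untwisted operator. The two $\eta$-invariants cancel, and the two kernels have the same even dimension. The left side is an integer, which proves \eqref{pair}.

\medskip\noindent
$\bullet$ Twisting by a line bundle
\medskip

Next we show that
\beq
\CS(V\otimes L)-\CS(V)=\mu(L)\,.
\label{twist}
\eeq
By (ii) the left side is independent of the connection. Choose a parallel splitting $V=\mathbb R\oplus V_5$, so that $\CS(V)=0$ and $V\otimes L=L\oplus(V_5\otimes L)$. Let $n=(n_1,n_5)$ be a generic unit section of this bundle, and let $n'=(-n_1,n_5)$. By (iv), $\int n'^*\psi=-\int n^*\psi$. By (i), $2\int n^*\psi$ is then a signed count of the zeros of $n_5$. The parity of this count is the top Stiefel--Whitney number of $V_5\otimes L$. With $a=w_1(L)$,
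\beq
\CS(V\otimes L)=\frac12\int_Xw_5(V_5\otimes L)=\frac12\sum_{i=0}^5\int_Xa^{5-i}\,w_i(V)\,.
\eeq
We simplify this with \eqref{wu} and the identity $\Sq^1w_{2k}=w_1w_{2k}+w_{2k+1}$. Writing $w_i$ for $w_i(V)$, we have under the integral
\beq
\begin{aligned}
w_5&=\Sq^1w_4+w_1w_4=0\,,\\
a^2w_3&=\Sq^1(a^2w_2)+w_1a^2w_2=0\,,\\
a^4w_1&=\Sq^1a^4=0\,,\\
a^3w_2&=\Sq^2a^3=a^5\,.
\end{aligned}
\eeq
Only $a\,w_4(V)$ survives, which proves \eqref{twist}.

Equation \eqref{pair} with trivial $L$ says that $\CS(V)=2\alpha$. Combining this with \eqref{pair} and \eqref{twist},
\beq
\alpha(L)=\alpha+\mu(L)\,,\qquad \CS(V\otimes L)=2\alpha+\mu(L)\,.
\label{line}
\eeq

\medskip\noindent
$\bullet$ An arbitrary bundle
\medskip

Let $E$ have rank $r$. By \eqref{aps}, the quantity $\alpha(E)-r\alpha-\mu(E)$ vanishes on boundaries, so it is a homomorphism on $\Omega_5^{H^0}(BO(r))$. By \eqref{line} it vanishes when $E$ is a sum of line bundles. The splitting principle says that $BO(1)^r\to BO(r)$ is onto in mod 2 homology. By \eqref{shear} it is then onto in $\Omega_5^{H^0}$. Every bordism class thus contains a sum of line bundles, and the homomorphism is zero. This proves \eqref{index}.

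As a check, take $X=\RP^5$ and $V$ equal to six copies of the tautological line bundle. Then \eqref{line} gives $2\alpha=\frac12$, so $\alpha=\pm\frac14$. This is the value of the D3-brane fermion anomaly that accounts for the fractional O3-plane charge \cite{TY}.

\subsection{The anomaly of the gauge theory}
\label{sec:gauge}

At $\theta=0$ the bosons have a real action and contribute no anomaly. The anomaly of ${\cal N}=4$ SYM is therefore $\alpha(E)$, with $E$ the adjoint bundle. In a $\sC$ background the structure group of $E$ lies in $\mathrm{Aut}(\g)$, and $w_1(E)$ is determined by the determinant of $\mathrm{Aut}(\g)$ acting on $\g$.

Inner automorphisms have determinant one. A diagram automorphism $\sigma$ permutes the simple coroots, so its determinant on the Cartan subalgebra is the sign of that permutation. It also preserves the set of positive roots. It thus acts complex linearly on the sum of the root planes, where its real determinant is one. Hence
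\beq
\det\nolimits_\g\sigma=\operatorname{sgn}\sigma\,,\qquad w_1(E)=\epsilon_\g\,a\,.
\label{det}
\eeq
Substituting in \eqref{index} gives \eqref{main}. Charge conjugation consists of $\lfloor (N-1)/2\rfloor$ transpositions of nodes for $\mathfrak{su}(N)$, one for $\mathfrak{so}(2N)$ and two for $\mathfrak e_6$, which gives \eqref{eps}.\footnote{For $\mathfrak{so}(8)$ the same derivation covers the full $S_3$ symmetry, with $a$ the image of the $S_3$ gauge field under the sign character.}

The result does not depend on the dynamical gauge field. The theory therefore has no gauge anomaly on any $H$-background, and \eqref{main} is a 't Hooft anomaly. Since $E$ was an arbitrary bundle, a background for the electric one-form symmetry does not change it. Five of the six invariants in Table~\ref{tab} have coefficient zero for every $\g$.

The remaining term has a simple meaning. On a closed four-manifold $M$, the path integral carries $\sC$ charge
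\beq
(-1)^{\epsilon_\g\int_Mw_4(V)}\,.
\eeq
For a unit $SU(4)$ instanton on $S^4$, the gauginos have one zero mode for each generator of $\g$, and $\sC$ acts on their measure by the determinant \eqref{det}.

Recall that we defined $\sC$ to commute with supersymmetry. For the symmetry $\sC(-1)^F$, the gaugino is valued in $E\otimes L$, and \eqref{index} replaces $\epsilon_\g$ by $\epsilon_\g+\dim\g$.

\section{Holographic Dual of the $\sC$-$\sP$-$\sT$ Anomalies}
\label{sec:bulk}

The duality group of Type IIB string theory is a double cover of $GL(2,\Z)$, whose central element $-1$ is identified with $(-1)^F\in\Spin(10)$ \cite{TY}. We take $\tau$ on the imaginary axis, with $\tau\neq i$. Its stabilizer in $GL(2,\Z)$ consists of the diagonal matrices, and lifts to the dihedral group ${\cal D}$ of order eight. On the doublet $(\varepsilon_{\rm r},\varepsilon_{\rm l})$ of supersymmetry parameters, ${\cal D}$ is generated by
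\beq
\Omega=\sigma_1\,,\qquad f\equiv(-1)^{F_L}=\sigma_3\,.
\eeq
An element $\gamma\in{\cal D}$ multiplies $C_4$ by $\det\gamma$. We set $J=\pm\Omega f$, with the sign to be fixed shortly, so that
\beq
J^2=-1\,,\qquad fJ=-Jf\,.
\label{Jrel}
\eeq

Type IIB string theory admits only isometries that preserve the $10d$ orientation. Up to conformal transformations connected to the identity, those of $AdS_5\times S^5$ lift to $H^0$. An element $h\in H^0$ multiplies the five-form flux by $(-1)^{w(h)}$. The isometries and dualities that preserve the vacuum therefore form the group
\beq
K=\big\{[h,\gamma]\in(H^0\times{\cal D})/\Z_2\ :\ \det\gamma=(-1)^{w(h)}\big\}\,.
\eeq

\subsection{Holographic symmetry group}
\label{sec:iso}

The correspondence \eqref{dict} lifts to the isomorphism
\beq
H\xrightarrow{\ \simeq\ }K\,,\qquad h\mapsto[h,f^{w(h)}]\,,\qquad \sC\mapsto c\equiv[\Gamma_*,J]\,.
\label{iso}
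\eeq
We fix the sign of $J$ so that $c$ leaves the Killing spinors invariant, as in \cite{Gomis}.

The map is a homomorphism on $H^0$ because $f^2=1$. By \eqref{gstar} and \eqref{Jrel}, $c^2=[-1,-1]=1$. Moving $c$ past $[h,f^{w(h)}]$ produces the sign $(-1)^{w(h)}$ twice, so the two commute. If $h\,\sC^k$ maps to the identity, then $f^{w(h)}J^k=\pm1$. This forces $w(h)=k=0$ and then $h=1$. Finally, any $[h,\gamma]\in K$ has $\gamma=\pm f^{w(h)}J^k$ with $k=0$ or $1$, and is the image of $\pm h\Gamma_*^{-k}\sC^k$. This proves \eqref{iso}.

The images of $\sC$, $\sP$ and $\sT$ are the transformations \eqref{dict}. They satisfy the same relations on bulk fermions as on boundary fermions, and $K$ contains no further symmetry. The argument holds for any $d$, so it also maps five-dimensional backgrounds to bulk backgrounds.

We will need two consequences of \eqref{iso}. First, $c$ reverses the six directions transverse to the D3-branes. Their normal bundle is therefore
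\beq
\nu=V\otimes L\,.
\label{normal}
\eeq

Second, consider the fermion on one D3-brane. It is the Goldstino of the broken supersymmetries, which form the eigenspace $c=-1$ in ${\bf 16}\otimes\mathbb R^2$. The projection onto $\varepsilon_{\rm r}$ identifies this eigenspace with ${\bf 16}$. Since $f$ fixes $\varepsilon_{\rm r}$, the element $[h,f^{w(h)}]$ acts on it by $h$. The Goldstino is thus a gaugino valued in $L$, and its anomaly is $\alpha(L)$.

\subsection{Holographic anomaly for $\mathfrak{su}(N)$}
\label{sec:su}

The topological action of Type IIB string theory reduced on $S^5$ with $N$ units of flux is $2\pi i\,{\cal I}_N$, where
\beq
{\cal I}_N=N\,\alpha(L)+\frac{N(N-1)}2\,\CS(V\otimes L)\,.
\label{IN}
\eeq

To derive this, consider Type IIB string theory on the total space of $\nu$ over a four-manifold $M$. Remove a tube around the zero section and put $N$ units of flux through the surrounding spheres. What remains is an $S^5$ bundle over $M\times\mathbb R_+$, whose near-horizon region is the $AdS_5\times S^5$ throat. The action ${\cal I}_N$ includes the effects of all massive closed string modes. By inflow, whatever fills the tube must have anomaly ${\cal I}_N$, at any radius of the tube. For $N=0$ we can fill the tube with empty space, so ${\cal I}_0=0$.

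A D3-brane at a point of $S^5$ is a domain wall across which $N$ jumps by one \cite{WittenBaryons}. Place one brane outside the tube, along a unit section $n$ of $\nu$, far enough away that the geometry is nearly flat. A larger tube containing this brane has flux $N+1$. Consistency requires ${\cal I}_{N+1}-{\cal I}_N$ to equal the anomaly of the brane. Every rank six bundle on a five-manifold has a unit section, so this condition determines ${\cal I}_N$ on all backgrounds. There are three possible contributions.

\medskip\noindent
$\bullet$ The Goldstino contributes $\alpha(L)$.

\medskip\noindent
$\bullet$ The Maxwell field contributes nothing. The group ${\cal D}$ acts through manifest symmetries of the Maxwell action, so an anomaly would require both an electric and a magnetic two-form background. These are $B_2$ and $C_2$, including their Freed--Witten shifts \cite{FW,HTY}. We set the shifted $C_2$ to zero, just as no magnetic background was turned on in Section~\ref{sec:SYM}.\footnote{The shifts are characteristic classes of the worldvolume and its bundles. For a brane along a section they are restrictions of classes on the bulk, and can be absorbed into flat $B_2$ and $C_2$.}

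\medskip\noindent
$\bullet$ The coupling to $C_4$ contributes $\kappa N\,\CS(\nu)$, with $\kappa=\pm1$. Indeed, the flux through the spheres is $N\psi$, so this coupling is a Wess--Zumino term for $n$ at level $N$ \cite{TZ,Intriligator}. It is defined by integrating $N\,n^*\psi$ over a five-manifold bounded by $M$. Two choices of that manifold differ by the integral over a closed one, which is \eqref{cs}.

\medskip
Adding the contributions,
\beq
{\cal I}_{N+1}-{\cal I}_N=\alpha(L)+\kappa N\,\CS(V\otimes L)\,.
\label{rec}
\eeq
The sign $\kappa$ can be fixed within the bulk. The recursion holds for flux of either sign, and its solution has anomaly polynomial
\beq
\tfrac12\big(N+\kappa N(N-1)\big)\,e(V)\,.
\eeq
This must be even in $N$, because $(-1)^{F_L}$ reverses the flux and does not act on the geometry. Hence $\kappa=1$, and summing \eqref{rec} gives \eqref{IN}.

We now compare with the gauge theory. The inflow includes the free center of mass multiplet, which has anomaly $\alpha(L)$ and is not part of the $\mathfrak{su}(N)$ theory. Subtracting it and using \eqref{line},
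\beq
{\cal I}_N-\alpha(L)=(N^2-1)\,\alpha+\left(\frac{N(N+1)}2-1\right)\frac12\int_Xa\,w_4(V)\,.
\label{match}
\eeq
The second coefficient is odd exactly for $N=0,3\bmod4$. The bulk therefore reproduces \eqref{main} on every background and for every $N$. For $N=2$ the dependence on $a$ drops out, as it must since $\sC$ is then a gauge transformation.

The agreement tests the details of \eqref{iso}. A contribution $N(N-1)/2$ to the second coefficient comes from the twist in \eqref{normal}, that is from the antipodal map in $\sC$. The remaining $N-1$ comes from the action of $\sC$ on the Goldstini. With the opposite sign of $J$ this part would be absent, and the match would fail for all even $N$.

\subsection{Holographic anomaly for $\mathfrak{so}(N)$ and $\mathfrak{sp}(N)$}
\label{sec:so}

These theories live on $N$ D3-branes at an O3-plane and are dual to $AdS_5\times\RP^5$ \cite{WittenBaryons}. The O3-plane charge is $q=-\frac14$ for $\mathfrak{so}(2N)$, and $q=\frac14$ for $\mathfrak{sp}(N)$ and $\mathfrak{so}(2N+1)$. We will show that
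\beq
{\cal I}_N=\begin{cases}
N(2N-1)\,\alpha+\frac12\int_Xa\,w_4(V)& q=-\frac14\,,\\[4pt]
N(2N+1)\,\alpha& q=+\frac14\,,
\end{cases}
\label{INO}
\eeq
which is \eqref{main} in each case.

The orientifold is the quotient by $c$, so \eqref{iso} descends to $H^0\simeq K/\langle c\rangle$. The internal space is now the projective bundle $\pi:\mathbb P(V)\to X$. We write $t$ for the first Stiefel--Whitney class of its tautological line bundle.

Charge conjugation of $\mathfrak{so}(2N)$ has a different origin from that of $\mathfrak{su}(N)$. It reverses the Pfaffian, which is a D3-brane wrapped on $\RP^3$ \cite{WittenBaryons}. Its gauge field is the flat mode $C_4=\frac12a\,t^3$, in units where periods are defined mod 1. The mod 2 flux class of this mode is the twisted Bockstein
\beq
[F_5]=\big(\Sq^1+w_1(X)\big)(a\,t^3)=a\,t^4+\big(a^2+w_1(X)\,a\big)\,t^3\,.
\eeq
Integration over the fiber gives $\pi_*t^5=1$ and $\pi_*t^4=0$. The gauge field can thus be read off from the flux, measured relative to the empty orientifold, as
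\beq
a=\pi_*\big(t\,[F_5]\big)\,.
\label{aflux}
\eeq

The empty O3-plane supports no massless fields, so ${\cal I}_0=0$. We add $N$ branes at increasing radii. The $j$-th brane lies along a section $s_j$ of $\mathbb P(V)$. This is the same as a line bundle $L_j$ with a unit section of $V\otimes L_j$, where $w_1(L_j)=s_j^*t$. Any line bundle can occur. Across the brane, $[F_5]$ jumps by the Poincar\'e dual of the section, so \eqref{aflux} jumps by $s_j^*t$. Outside all the branes,
\beq
a=\sum_{j=1}^Nw_1(L_j)\,.
\label{asum}
\eeq
In particular, every background $a$ can be reached in this way.

The $j$-th brane sees the holonomy of $c$ through $L_j$. Its normal bundle is $V\otimes L_j$ and its Goldstino contributes $\alpha(L_j)$. Its Maxwell field again contributes nothing.\footnote{We use the O3-planes with at most one kind of discrete torsion, and set the other shifted two-form to zero.} To find the Wess--Zumino level $k_j$, go to the covering space. There the brane and its image each interact with the enclosed charge $2(j-1)+2q$, and they interact once with each other. All three terms are multiples of $n^*\psi$, since the antipodal map preserves $\psi$. The action of the orientifold is half that of its cover, so
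\beq
k_j=2(j-1)+2q+\tfrac12=\begin{cases}2j-2&q=-\frac14\,,\\ 2j-1&q=+\frac14\,.\end{cases}
\eeq
Using \eqref{line},
\beq
{\cal I}_N=\sum_{j=1}^N\big[\alpha(L_j)+k_j\,\CS(V\otimes L_j)\big]
=\sum_{j=1}^N\big[(2k_j+1)\,\alpha+(k_j+1)\,\mu(L_j)\big]\,.
\eeq

For $q=-\frac14$ every $k_j$ is even, and the terms $\mu(L_j)$ combine through \eqref{asum} into $\frac12\int a\,w_4(V)$. For $q=\frac14$ every $k_j$ is odd, and they all drop out. This is required, since those gauge algebras have no outer automorphism. The sums of $2k_j+1$ are $N(2N-1)$ and $N(2N+1)$ respectively, which proves \eqref{INO}.

The algebra $\mathfrak{su}(4)\simeq\mathfrak{so}(6)$ provides a further check. Equation \eqref{match} at $N=4$ agrees with \eqref{INO} at $N=3$, although $\sC$ comes from a worldsheet symmetry in one case and from $C_4$ in the other.

\subsection{$S$-duality}
\label{sec:S}

For $\mathfrak{su}(N)$, $S$-duality acts on $H$ by
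\beq
S:\qquad \sC\mapsto\sC\,,\qquad h\mapsto\big(\sC\,\Gamma_*^{-1}\big)^{w(h)}h\,,
\label{Saction}
\eeq
and the anomaly is invariant under this map.

On the imaginary $\tau$ axis, $S$ rotates the doublet of supersymmetries by $\pm\pi/4$ \cite{KW}. Replacing $S$ by its inverse if necessary, it acts as $e^{\pi J/4}$. It fixes $J$ and conjugates $f$ to $Jf$. For $w(h)=1$ we have $[h,Jf]=c\,[\Gamma_*^{-1}h,f]$, which gives \eqref{Saction}.

In particular $\sP\mapsto\pm\sC\,\Gamma_{3789}$. This is conjugate to $\mathsf{CP}$ by the rotation $(x^{456},x^{789})\to(x^{789},-x^{456})$ or its inverse, both of which lie in $SO(6)$. We recover the exchange of $\sP$ and $\mathsf{CP}$ found in \cite{Gomis}, and see that the accompanying R-symmetry automorphism can be taken to be inner.

On backgrounds, \eqref{Saction} acts by
\beq
V'=V\otimes\det TX\,,\qquad a'=a+w_1(X)\,.
\eeq
The matrix $U=e^{-\pi\Gamma_*/4}$ obeys $UhU^{-1}=\Gamma_*^{-w(h)}h$. It commutes with $\Gamma^\mu$ and with the connection. It therefore intertwines the untwisted Dirac operators of the two backgrounds, and $\alpha'=\alpha$. The bundle $V\otimes L$ is also unchanged. The second equation in \eqref{line} then gives
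\beq
\int_X\big(a+w_1(X)\big)\,w_4(V')=\int_Xa\,w_4(V)\quad\bmod 2\,,
\label{Sinv}
\eeq
so \eqref{main} is invariant.

For $\mathfrak{so}(2N)$, each $w_1(L_j)$ in \eqref{asum} shifts by $w_1(X)$. Thus $a'=a+Nw_1(X)$, and up to the same rotation
\beq
S:\qquad\sP\longleftrightarrow\sC^N\sP\,.
\eeq
This fits the fact that the automorphism reversing the Cartan subalgebra of $\mathfrak{so}(2N)$ is outer only for odd $N$. Setting $a=0$ in \eqref{Sinv} shows that $\int w_1(X)\,w_4(V')=0$. The anomaly is therefore invariant for both even and odd $N$.

\section{Gauging $\sC$ and Monodromy Defects}
\label{sec:defects}

The anomaly constrains two constructions considered in \cite{Gomis}. In this section we take $\epsilon_\g=1$.

\medskip\noindent
$\bullet$ Gauging charge conjugation
\medskip

Summing over $a$ produces a theory with a disconnected gauge group. It has a dual $\Z_2$ two-form symmetry, whose background $B_3$ couples through $\frac12\int a\,B_3$. By the mechanism of \cite{Tachikawa}, the anomaly \eqref{main} makes the sum over $a$ consistent only if
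\beq
\delta B_3=w_4(V)\,.
\eeq
The R-symmetry and the dual symmetry thus form a nontrivial three-group. On spin manifolds its Postnikov class is the second Chern class of $SU(4)$ mod 2. When $\epsilon_\g=0$, $\sC$ can be gauged on every $H^0$-background with no such extension.

\medskip\noindent
$\bullet$ Charge conjugation monodromy defects
\medskip

A monodromy defect is a boundary condition for the theory reduced on the circle that links it. If a symmetry of the reduced theory is anomalous, no simple defect can preserve that symmetry \cite{BCCTW}.

We evaluate \eqref{main} on $S^1\times M$, with $\sC$ holonomy and the bounding spin structure on the circle. Equation \eqref{aps} on $D^2\times M$ gives $\alpha=0$. The reduced anomaly is therefore
\beq
\frac12\int_Mw_4(V)\,.
\eeq
It is nonzero for a unit instanton on $S^4$. Once time-reversal is imposed it cannot be deformed away, because $\Omega_4^{H^0}=\Z_2^3$ is finite. By the criterion of \cite{BCCTW}, a simple charge conjugation monodromy defect cannot preserve both $SU(4)$ and time-reversal. This holds at any gauge coupling and does not assume that the defect is supersymmetric.

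\section{Discussion}
\label{sec:disc}

We have extended the AdS/$\sC$-$\sP$-$\sT$ correspondence from a map of three transformations to an identification of the full symmetry groups together with their anomalies. The anomaly has seven independent coefficients, one integer and six signs. We computed all of them in the gauge theory for every simple Lie algebra, and found the same values in string theory for every classical one.

The bulk calculation determines the topological action from its jumps across D3-branes. It does not construct the partition function of the self-dual five-form on the $S^5$ bundle. A direct construction, along the lines of \cite{HTY}, would test the consistency that we have assumed. The dependence of \eqref{IN} on $N$ has the form expected of a quadratic refinement, with $\CS(\nu)$ as the self-pairing of one brane.

We have worked at $\theta=0$ with simply connected gauge groups. At $\theta=\pi$, or for other global forms, the bosons can contribute anomalies that involve one-form symmetries. We have not analyzed these.

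On the circle $|\tau|=1$ the stabilizer of $\tau$ contains electric-magnetic dualities. The domain wall argument still gives
\beq
{\cal I}_N=N\,{\cal I}_1+\frac{N(N-1)}2\,\CS(\nu)\,,
\eeq
where ${\cal I}_1$ now includes the duality anomaly of the Maxwell field \cite{HTY}. This is a prediction for the $U(N)$ theory. We have no independent field theory derivation of it, because these symmetries are not visible in the non-Abelian Lagrangian.

\end{document}
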